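\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\scr}{SCR}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ind}{ind}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{DE}[theorem]{Definition}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{QU}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\title{Lattice bases in every face of the\\ strongly connected re-orientations polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
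\maketitle

\begin{abstract}
Consider the polytope of arc sets whose reversal makes a given digraph strongly connected. Abdi, Cornu\'ejols, Liu and Silina proved, under a GCD condition, that a face defined by cut constraints alone has an integral basis among its vertices. For arbitrary faces satisfying the GCD condition, they conjectured that the lattice generated by the vertices has a basis of vertices, and contains twice every integral vector in its linear hull. We prove both parts of this conjecture, and we determine the lattice exactly. The only obstruction to an integral basis is a configuration of four facets, modelled on Schrijver's counterexample to the Edmonds--Giles conjecture. It cannot occur if the arcs that vary over the face form at most two connected components. As a consequence, every weighted digraph with $m$ arcs has an optimal dyadic packing that uses fewer than $2m$ dijoins. We also extend the second part of the conjecture to all submodular flow polytopes, and so to the common bases of any two matroids.
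\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a digraph $D=(V,A)$ whose underlying undirected graph is $2$-edge-connected. A vector $x\in\{0,1\}^A$ describes the \emph{re-orientation} of $D$ in which the arcs with $x_a=1$ are reversed. For $x\in\R^A$ and $U\subseteq V$, put
$$\partial x(U):=x(\delta^+(U))-x(\delta^-(U)),\qquad \rho_x(U):=|\delta^-(U)|+\partial x(U).$$
For a $0,1$ vector $x$, the number $\rho_x(U)$ counts the arcs entering $U$ in the re-orientation. We write $\rho(U)$ for the affine function $x\mapsto\rho_x(U)$. By a theorem of Edmonds and Giles~\cite{EG}, the polytope
$$\scr(D):=\big\{x\in[0,1]^A:\ \partial x(U)\ge 1-|\delta^-(U)|\quad\forall\,\emptyset\ne U\subsetneq V\big\}$$
is integral, so its vertices are the strongly connected re-orientations. All faces in this paper are nonempty. We write $\lin(\cdot)$ and $\lat(\cdot)$ for the sets of real and of integer linear combinations. A linearly independent set $B$ is a \emph{lattice basis} for $\lat(B)$, and it is an \emph{integral basis} for $\lin(B)$ if $\lat(B)=\lin(B)\cap\Z^A$.

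The main theorem of Abdi, Cornu\'ejols, Liu and Silina~\cite{ACLS} concerns a face $F$ obtained by setting some cut constraints to equality, where the right-hand sides of these constraints have GCD $1$. It states that $F\cap\{0,1\}^A$ contains an integral basis for $\lin(F)$. Liu and Silina~\cite{LS} later showed how to find such a basis in polynomial time. Neither result allows a bound $0\le x_a\le 1$ to be set to equality. Such faces are needed for mixed graphs and for weighted dijoins, and they need not contain an integral basis. A replacement statement for them was conjectured in (\cite{ACLS}, Conjecture~6.3). Parts (1) and (2) of our main theorem are that conjecture.

An arc $a$ is \emph{free} in a face $F$ if $x_a$ is not constant on $F$, and \emph{fixed} otherwise. Let $G(F)$ be the undirected graph on $V$ formed by the free arcs. A component of $G(F)$ is \emph{nontrivial} if it contains an arc.

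\begin{theorem}\label{main}
Let $F$ be any face of $\scr(D)$ such that the right-hand sides of the constraints tight on $F$ have GCD $1$. Then the following statements hold:
\begin{enumerate}
\item $F\cap\{0,1\}^A$ contains a lattice basis $B$ for $\lat(F\cap\{0,1\}^A)$.
\item $2x\in\lat(B)$ for every $x\in\lin(F)\cap\Z^A$.
\item If $G(F)$ has at most two nontrivial components, then $B$ is an integral basis for $\lin(F)$.
\end{enumerate}
\end{theorem}

Part (3) contains the theorem of~\cite{ACLS}. Indeed, every arc of a strongly connected re-orientation lies on a directed cycle, and reversing that cycle changes no $\rho(U)$. So if $F$ is defined by cut constraints alone, then all arcs are free and $G(F)$ is connected. The factor $2$ in (2) and the number two in (3) are both sharp; see \S\ref{subsec:example}.

It will be convenient to work with differences of points. For an integral polytope $Q\subseteq\R^A$, let $\Lambda(Q)$ be the lattice of integral vectors parallel to $\aff(Q)$. Let $L(Q)$ be the sublattice generated by the differences of integral points of $Q$, and let $\ind(Q):=|\Lambda(Q)/L(Q)|$.

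\subsection{An application and an extension}

\paragraph{Weighted dijoins.} A \emph{dicut} is a cut $\delta^+(U)$ with $\emptyset\neq U\subsetneq V$ and $\delta^-(U)=\emptyset$, and a \emph{dijoin} is an arc set meeting every dicut. For $w\in\Z^A_{\ge0}$, the maximum value of a fractional packing of dijoins with capacities $w$ is the minimum weight $\tau$ of a dicut. Schrijver~\cite{Sch80} showed that an integral optimal packing need not exist. For a prime $p$, call a number \emph{$p$-adic} if it has the form $r/p^k$ with $r,k\in\Z$, and \emph{dyadic} if $p=2$. Guenin and Hwang~\cite{GH} proved that a dyadic optimal packing always exists, which is a case of Seymour's dyadic conjecture (see~\cite{AGT}). A packing with at most $2|A|$ dijoins was obtained in~\cite{ACLS} for $w=\1$, where it was noted that the method of~\cite{GH} does not appear to bound the support. We get such a bound for all weights. Lowering each weight to at most $\tau$ does not change $\tau$, so we may assume $w\le\tau\1$.

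\begin{theorem}\label{dijoins}
Let $(V,A)$ be a weakly connected digraph with weights $w\in\Z^A_{\ge0}$, where the minimum weight of a dicut is $\tau\ge1$ and $w\le\tau\1$. Consider the system
$$\textstyle\sum_J\lambda_J\1_J=w,\qquad\sum_J\lambda_J=\tau,$$
where $J$ ranges over the dijoins that lie in the support of $w$ and meet every minimum weight dicut exactly once. This system has
\begin{enumerate}
\item a half-integral solution supported on linearly independent dijoins, and
\item a nonnegative dyadic solution with at most $2|A|-1$ nonzero entries.
\end{enumerate}
If the arcs with $0<w_a<\tau$ form at most two nontrivial components, then the solution in (1) can be chosen integral, and the one in (2) $p$-adic for any given prime $p$.
\end{theorem}

The role of connectivity in Schrijver's example was pointed out by Chudnovsky, Edwards, Kim, Scott and Seymour~\cite{CEKSS}.

\paragraph{Submodular flows.} Part (2) of Theorem~\ref{main} holds far beyond strong orientations. Submodular flow polytopes, defined in \S\ref{sec:networks}, include the faces of $\scr(D)$, the polytope of $k$-arc-connected re-orientations, and the polytope of common bases of two matroids.

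\begin{theorem}[Doubling Theorem]\label{doubling}
Let $Q$ be a submodular flow polytope. Then $2\Lambda(Q)\subseteq L(Q)$. Moreover, for each integer $k\ge1$, every integral vector in $kQ$ is a combination of integral points of $Q$ with nonnegative dyadic coefficients that sum to $k$.
\end{theorem}

\subsection{Heights and even facets}

Theorem~\ref{main} will follow from a description of $L(F)$ that needs no GCD condition.

\begin{DE}[vertex basis, height, even facet]
Let $F$ be a face of $\scr(D)$. A \emph{vertex basis} of $F$ is an affinely independent set of vertices whose differences generate $L(F)$. The \emph{height} over a facet $R$ of $F$ is the affine function $h_R$ on $\aff(F)$ that vanishes on $R$, is nonnegative on $F$, and maps $\aff(F)\cap\Z^A$ onto $\Z$. Its linear part is denoted by $\bar h_R$. The facet $R$ is \emph{unit} if some vertex of $F$ has height $1$, and \emph{even} if every vertex has height $0$ or $2$.
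\end{DE}

\begin{theorem}\label{affine}
For every face $F$ of $\scr(D)$, the following statements hold:
\begin{enumerate}
\item $F$ has a vertex basis.
\item Every facet of $F$ is unit or even. If there is an even facet, then $G(F)$ has at least three nontrivial components.
\item $L(F)=\{d\in\Lambda(F):\bar h_R(d)\text{ is even for every even facet $R$ of $F$}\}$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview of Theorem~\ref{affine}}

The plan is to extend a vertex basis of a well-chosen facet by one vertex. In~\cite{ACLS}, the Jump-Free Lemma supplies a vertex of height $1$. That lemma fails once arcs are fixed, and our main task is to determine how it fails. The model is the tetrahedron formed by the four vectors in $\{0,1\}^3$ with odd sum, all of whose facets are even.

\begin{DE}[quartet]\label{def:quartet}
A \emph{quartet} of a face $F$ consists of nonempty proper subsets $W_0,W_1,W_2,W_3$ of $V$ such that the functions $t_i:=\rho(W_i)-1$ satisfy the following:
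\begin{enumerate}
\item[(Q1)] at each vertex of $F$, one $t_i$ equals $2$ and the other three equal $0$;
\item[(Q2)] each $t_i$ is the height over a facet $R_i$ of $F$, and $\ind(F)=2\ind(R_i)$;
\item[(Q3)] at each integral point of $\aff(F)$, the four $t_i$ have the same parity;
\item[(Q4)] if $a,b$ lie in one component of $G(F)$, then at most two $W_i$ contain $a$ but not $b$.
\end{enumerate}
We call $R_0,\dots,R_3$ the \emph{facets of the quartet}.
\end{DE}

\begin{LE}[Quartet Lemma]\label{quartet}
If a facet $R$ of a face $F$ is not unit, then $R$ is a facet of a quartet of $F$, and $G(F)$ has at least three nontrivial components.
\end{LE}

By (Q2), a facet of a quartet is always a good choice for the induction. The remaining difficulty is that a face without a quartet may have facets with quartets. A set $U$ is \emph{tight} for $F$ if $\rho(U)=1$ on $F$, and $F$ is \emph{basic} if every tight set has size $1$ or $|V|-1$. Faces that are not basic will be decomposed, and for basic faces we can move to a better facet.

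\begin{LE}[Facet Exchange Lemma]\label{exchange}
Let $F$ be a basic face, and let $F'$ be a unit facet of $F$ that has a quartet. Then $F$ has a facet $F''$ with $\ind(F'')<\ind(F')$.
\end{LE}

\paragraph{Outline of the paper.} Exchange networks are recalled in \S\ref{sec:networks}, where the Doubling Theorem is proved. In \S\ref{sec:tight} we decompose faces along tight sets. The Quartet Lemma is proved in \S\ref{sec:quartet}, and the Facet Exchange Lemma and Theorem~\ref{affine} in \S\ref{sec:affine}. Theorems~\ref{main} and~\ref{dijoins} are derived in \S\ref{sec:apps}.

Several ideas come from earlier work. Decomposing along tight cuts, gluing bases, and inducting on facets are all taken from~\cite{ACLS}, which builds on the matching lattice theorems of Lov\'asz~\cite{Lov} and of Carvalho, Lucchesi and Murty~\cite{CLM}. Quartets play the part that the Petersen graph plays there. The Facet Exchange Lemma is in the spirit of the polyhedral treatment of the Petersen graph by Abdi and Silina~\cite{AS}. The Doubling Theorem was suggested by Loewy's theorem on matrices with equal principal minors~\cite{Loewy}, which we do not use.

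\section{Exchange networks and the Doubling Theorem}\label{sec:networks}

A \emph{base polytope} is a set $P=\{p\in\R^V:p(V)=b(V);\ p(X)\le b(X)\ \forall X\subseteq V\}$, where $b:2^V\to\Z$ is submodular and $b(\emptyset)=0$. Given any digraph $(V,A)$, we regard $\partial x$ as a vector in $\R^V$. A \emph{submodular flow polytope} is a nonempty set
$$Q=\{x\in\R^A:c^-\le x\le c^+,\ \partial x\in P\},$$
where $P$ is a base polytope and $c^-,c^+\in\Z^A$. We use three standard facts (see \cite{EG}, \cite{Frank}, and \cite{Fuji}, Chapter~II).
\begin{enumerate}
\item[(B1)] Submodular flow polytopes are integral.
\item[(B2)] Faces of base polytopes are base polytopes. A nonempty polytope $\{p:p(V)=0;\ p(X)\le b(X)\ \forall\,\emptyset\ne X\subsetneq V\}$ is a base polytope even if the integer-valued function $b$ is submodular only on crossing pairs.
\item[(B3)] Each base polytope $P$ is the Cartesian product of its projections onto the \emph{classes} of a partition of $V$, such that $p(X)$ is constant on $P$ if and only if $X$ is a union of classes.
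\end{enumerate}
By (B2), faces of submodular flow polytopes are submodular flow polytopes. We represent a face $F$ of $\scr(D)$ with $c^-_a=c^+_a$ for all fixed arcs $a$, and with a base polytope on which $p(U)$ is constant for all tight sets $U$.

Let $x\in Q$. A set $X$ is \emph{saturated} if $\partial x(X)=b(X)$. Saturated sets are closed under union and intersection. An ordered pair $(v,u)$ of distinct nodes is a \emph{jump} if every saturated set containing $u$ contains $v$. Jumps are transitive, and the saturated sets are exactly the sets that no jump enters. The usual \emph{exchange network} $N(x)$ on $V$ consists of the jumps, each arc $a$ with $x_a<c_a^+$, and the reverse of each arc $a$ with $x_a>c_a^-$. The \emph{vector} of a circulation in $N(x)$ has as its $a$-entry the flow on $a$ minus the flow on the reverse of $a$. Circulations are nonnegative, and cycles and closed walks in networks are directed. A vector $d$ is a \emph{feasible direction} at $x$ if $x+\varepsilon d\in Q$ for some $\varepsilon>0$.

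\begin{LE}\label{network}
The feasible directions at $x$ are the vectors of the circulations in $N(x)$. An integral feasible direction is the vector of an integral circulation.
\end{LE}
\begin{proof}
A vector $d$ is feasible if and only if its signs respect the bounds attained by $x$, and $\partial d(X)\le0$ for every set $X$ that no jump enters. By the Gale--Hoffman theorem, the second condition says that some nonnegative flow on the jumps has net inflow $\partial d(v)$ at each node $v$. This flow can be taken integral when $d$ is.
\end{proof}

\begin{LE}\label{splitting}
Let $K$ be a strong component of $N(x)$. Then $Q$ is the Cartesian product of its projection onto the arcs with both ends in $K$ and its projection onto the other arcs.
\end{LE}
\begin{proof}
Let $Z$ be the set of nodes that can reach $K$. No arc of $N(x)$ enters $Z$ or $Z\setminus K$, so both sets are saturated. By Lemma~\ref{network}, the coordinates of arcs joining distinct strong components are constant on $Q$. Hence $Z$ and $Z\setminus K$ are saturated at every point of $Q$. We may therefore fix those coordinates, and replace $P$ by a face on which $p(K)$ is constant. Now apply (B3).
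\end{proof}

\begin{proof}[Proof of Theorem~\ref{doubling}]
Let $x$ be an integral point of $Q$. The integral feasible directions at $x$ generate $\Lambda(Q)$. By Lemma~\ref{network}, it suffices to prove $2d\in L(Q)$ for the vector $d\in\{0,\pm1\}^A$ of a cycle of $N(x)$. Intersect $Q$ with the box spanned by $x$ and $x+d$; this keeps the cycle if $d\neq\0$, and can only shrink $L(Q)$. After translating and reversing arcs, we may thus assume that $x=\0$, $c^-=\0$ and $c^+\le\1$.

Define a digraph $H$ on $\{a:c_a^+=1\}$, with loops allowed, by letting $a\to a'$ if the head of $a$ equals, or has a jump to, the tail of $a'$. Call $X$ \emph{cyclic} if it is the node set of a cycle of $H$. The cone of feasible directions at $\0$ is generated by the vectors $\1_X$ with $X$ cyclic, and $d$ is such a vector. Call $X$ \emph{linear} if a cycle on $X$ can be numbered $1,\dots,n$ in order so that every arc $i\to j$ of $H[X]$ has $j\le i+1$.

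\begin{claim}
If $X$ is linear, then $\1_X\in L(Q)$.
\end{claim}
\begin{cproof}
Use induction on $|X|$. A cycle of $H[X]$ climbs from its least node to its greatest node one step at a time. So every cyclic subset of $X$ is an interval, and is linear. If $\1_X$ spans an extreme ray of the cone, then the corresponding edge of $Q$ ends at a $0,1$ vector, which must be $\1_X$. Otherwise $\1_X=\sum_I\lambda_I\1_I$ with $\lambda\ge\0$, the sum being over cyclic intervals $I\subsetneq X$. View the interval $[i,j]$ as an arc from $i-1$ to $j$. Then $\lambda$ is a unit flow from $0$ to $n$, and a path in its support partitions $X$ into smaller linear sets.
\end{cproof}

\begin{claim}
If $X$ is cyclic, then $2\cdot\1_X\in L(Q)$.
\end{claim}
\begin{cproof}
Use induction on $n=|X|$. Fix a cycle $C$ on $X$, and call the other arcs of $H[X]$ \emph{chords}. The \emph{span} of a chord $i\to j$ is the path of $C$ from $j$ to $i$. Its node set is a cyclic proper subset of $X$. If some arc of $C$ lies in no span, then $X$ is linear and Claim~1 applies.

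Otherwise, take a minimal family of spans $I_1,\dots,I_m$ covering the arcs of $C$, so $m\ge2$. Unroll $C$ to $\Z$ with period $n$, and extend the family periodically. By minimality we may write $I_k=[a_k,b_k]$ with $a_k<a_{k+1}\le b_k<a_{k+2}$ for all $k$. The overlaps $O_k:=[a_{k+1},b_k]$ are nonempty and disjoint, and the chord of $I_k$ leads from the last node of $O_k$ to the first node of $O_{k-1}$. So the union $X'\subseteq X$ of the overlaps is cyclic, and
$$\1_{I_1}+\dots+\1_{I_m}=\1_X+\1_{X'}.$$
If $X'\ne X$ for some minimal family, we are done by induction. Assume then that $X'=X$ for every minimal family. In this case every span $[a,b]$ is linear. For if $i\to j$ were a chord with $a\le i$ and $i+2\le j\le b$, then its span and $[a,b]$ would form a minimal family with $i+1\notin X'$. Hence $2\cdot\1_X=\sum_k\1_{I_k}\in L(Q)$ by Claim~1.
\end{cproof}

This proves $2\Lambda(Q)\subseteq L(Q)$. For the second assertion, let $w\in kQ$ be integral, and let $Q'$ be the smallest face of $Q$ containing $w/k$. Consider the system $\sum\lambda_xx=w$, $\sum\lambda_x=k$ over the integral points $x$ of $Q'$. It has a strictly positive solution. It also has a half-integral solution, because $w-kx\in\Lambda(Q')$ for any such $x$. The kernel of the system has a basis of integral vectors, so the dyadic solutions are dense among all solutions. Hence one of them is positive.
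\end{proof}

\section{Tight sets and the Composition Lemma}\label{sec:tight}

Let $F$ be a face of $\scr(D)$, and let $Z$ be a tight set with $1<|Z|<|V|-1$. Obtain $D_1=(V_1,A_1)$ by shrinking $Z$, and $D_2=(V_2,A_2)$ by shrinking $V\setminus Z$; arcs inside the shrunk set are deleted. The projections $F_i$ of $F$ onto $\R^{A_i}$ are the \emph{$Z$-contractions} of $F$. The next lemma adapts (\cite{ACLS}, Lemma~5.1) to arbitrary faces.

\begin{LE}[Composition Lemma]\label{composition}
The following statements hold:
\begin{enumerate}
\item $F_i$ is a face of $\scr(D_i)$, and $F=\{x:x|_{A_i}\in F_i,\ i=1,2\}$.
\item $\aff(F)=\{x:x|_{A_i}\in\aff(F_i),\ i=1,2\}$, and restriction maps $\Lambda(F)$ onto $\Lambda(F_i)$.
\item $\ind(F)=\ind(F_1)\ind(F_2)$.
\item If $F_1$ and $F_2$ have vertex bases, then so does $F$.
\end{enumerate}
\end{LE}
\begin{proof}
{\bf (1)} Each constraint of $\scr(D_i)$ is a constraint of $\scr(D)$. Let $F_i'$ be the face of $\scr(D_i)$ defined by those that are tight on $F$, so $F_i\subseteq F'_i$. Suppose $x|_{A_i}\in F_i'$ for $i=1,2$. The only constraints left to check belong to sets $W$ that cross $Z$. For these,
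$$\rho_x(W)+\rho_x(Z)=\rho_x(W\cap Z)+\rho_x(W\cup Z)+\gamma,$$
where $\gamma$ is the number of arcs between $W\setminus Z$ and $Z\setminus W$. Thus $\rho_x(W)\ge1$. If $W$ is tight for $F$, the same identity applied on $F$ shows that $\gamma=0$ and that $W\cap Z$ and $W\cup Z$ are tight, so $\rho_x(W)=1$. Hence $x\in F$.

Let $C$ be the set of arcs that enter $Z$ at some vertex of $F$. At a vertex of $F_i'$, exactly one arc enters $Z$. It belongs to $C$, since the other arcs of $\delta(Z)$ are fixed. So this vertex can be glued to the restriction of a vertex of $F$ with the same entering arc, and $F_i'=F_i$.

{\bf (2)--(4)} Let $X_i$ be a set of vertices that affinely spans $F_i$. For $e\in C$, let $X_i^e\ne\emptyset$ consist of the members at which $e$ enters $Z$. Choose a spanning tree of the complete bipartite graph between $X_1^e$ and $X_2^e$. Glue the two ends of every tree edge, to obtain a set $X$ of vertices of $F$.

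Suppose $x|_{A_i}$ is an affine combination of $X_i$ with coefficients $\lambda^i$, for $i=1,2$. Then $\lambda^1(X_1^e)=\lambda^2(X_2^e)$, as both are determined by $x_e$ in the same way. So the tree edges have unique weights whose sums at the tree nodes are $\lambda^1,\lambda^2$, and these weights are integral if $\lambda^1,\lambda^2$ are. They express $x$ as an affine combination of $X$. This proves the formula for $\aff(F)$, and shows that $L(F)=\{d:d|_{A_i}\in L(F_i),\ i=1,2\}$. Taking the $X_i$ to be vertex bases proves (4), where the uniqueness gives affine independence.

Finally, let $d\in\Lambda(F_1)$. Some $d'\in L(F)$ agrees with $d$ on $\delta(Z)$, because every arc of $C$ is the sole entering arc at some vertex. Then $d-d'|_{A_1}$, extended by zeros, lies in $\Lambda(F)$. The same holds for $F_2$. It follows that $\Lambda(F)$ maps onto each $\Lambda(F_i)$, and onto $\Lambda(F_1)/L(F_1)\oplus\Lambda(F_2)/L(F_2)$ with kernel $L(F)$.
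\end{proof}

We shall often use the following observation.

\begin{RE}\label{coordinate}
If an arc $a$ is free in $F$ but fixed in a facet $R$ of $F$, then $h_R$ is $x_a$ or $1-x_a$. In particular, $R$ is unit.
\end{RE}

\begin{LE}\label{lifting}
Every facet of $F$ is the preimage of a facet of $F_1$ or $F_2$, and has the same height function. The preimage of a quartet of $F_i$ is a quartet of $F$. Moreover, $G(F)$ has at least as many nontrivial components as $G(F_i)$.
\end{LE}
\begin{proof}
By Lemma~\ref{composition}(1), a facet of $F$ lies in the preimage of a facet of some $F_i$. This preimage is a proper face, so the two are equal, and the heights agree by Lemma~\ref{composition}(2). The graph $G(F_i)$ arises from $G(F)$ by shrinking a node set. This gives the last assertion, and shows that (Q4) passes to preimages. So do (Q1) and (Q3).

For (Q2), let $R'$ be a facet of a quartet of $F_1$, say, with preimage $R$. By Remark~\ref{coordinate}, $R'$ and $F_1$ have the same free arcs, so every arc of $C$ enters $Z$ at some vertex of $R'$. The $Z$-contractions of $R$ are therefore $R'$ and $F_2$. By Lemma~\ref{composition}(2) and (3), $R$ is a facet of $F$ with the required height function, and $2\ind(R)=\ind(F)$.
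\end{proof}

Now let $F$ be basic. Following~\cite{ACLS}, a node $v$ is \emph{tight} if $\{v\}$ or $V\setminus\{v\}$ is a tight set, and \emph{active} otherwise. The implicit equations of $F$ give
\begin{equation}\label{eq:basic}
\Lambda(F)=\{d\in\Z^A:\ d_a=0\text{ for fixed arcs }a;\ \partial d(v)=0\text{ for tight nodes }v\}.
\end{equation}
For a path $\pi$ in $G(F)$ from $a$ to $b$, let $d_\pi$ be the $0,\pm1$ vector supported on $\pi$ with $\partial d_\pi=\1_a-\1_b$. Then
\begin{equation}\label{eq:path}
\rho_{x+d_\pi}(W)-\rho_x(W)=\1_W(a)-\1_W(b)\qquad\forall\, W\subseteq V.
\end{equation}
By flow decomposition, $\Lambda(F)$ is generated by the vectors $d_\pi$ for paths between active nodes, together with vectors satisfying $\partial d=\0$.

\section{Proof of the Quartet Lemma}\label{sec:quartet}
\setcounter{claim}{0}

Let $R$ be a facet of $F$ that is not unit. By Lemma~\ref{lifting} and induction on $|V|$, we may assume that $F$ is basic. Write $G:=G(F)$. By Remark~\ref{coordinate}, every arc free in $F$ is free in $R$. Hence $R=\{x\in F:\rho_x(U)=1\}$ for some $U$, and no fixed arc enters $U$.

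Let $J$ be the set of free arcs in $\delta(U)$. For $e\in J$, let $y_e\in\{x_e,1-x_e\}$ indicate that $e$ enters $U$, so that $\rho(U)=y(J)$ on $F$. For $S\subseteq J$, let $F_S$ be the set of points of $F$ with $y=\1_S$. We omit braces in subscripts. Put $\zS:=\{S:F_S\ne\emptyset\}$; each $F_S$ with $S\in\zS$ is a face. Since the arcs of $J$ are free in $R$, the family $\zS$ contains every singleton. Since $R$ is not unit, $\zS$ contains no set of size two.

\subsection{The arcs across the cut}

At a vertex $x$ of $F$, the network $N(x)$ contains each free arc once, directed as in the re-orientation $x$. For $e,e'\in J$, write $e\to e'$ if $N(x)$ has a path, possibly trivial, from the head of $e$ to the tail of $e'$ that uses no arc of $J$.

\begin{claim}\label{c:arrows}
Let $f\in J$, and let $x$ be a vertex of $F_f$. Then no $e\in J$ satisfies $e\to e$. If $g\to k$ for some $g,k\in J\setminus f$, then $\{f,g,k\}\in\zS$.
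\end{claim}
\begin{cproof}
Flow on $f$ lowers $y_f$, and flow on $g\in J\setminus f$ raises $y_g$. Suppose $e\to e$, and let $d$ be the vector of a cycle whose only arc in $J$ is $e$. If $e=f$, then $\rho_{x+\varepsilon d}(U)<1$, which is impossible. Otherwise $x+\varepsilon d$ has $y=\1_f+\varepsilon\1_e$. Writing this point as a convex combination of vertices shows that $\{f,e\}\in\zS$, a contradiction.

For $g\in J\setminus f$ and $x'\in F_g$, the circulation for $x'-x$ uses $f$, $g$, and no other arc of $J$. Hence $f\to g\to f$. So if $g\to k$, there is a closed walk $f\to g\to k\to f$. Moving along its vector gives a point of $F$ with $y(J)>1$ and with $y$ supported on $\{f,g,k\}$. Some member of $\zS$ of size at least two is therefore contained in $\{f,g,k\}$, and it must be the whole triple.
\end{cproof}

\begin{claim}\label{c:fibres}
Let $\{f,g,k\}\in\zS$ be a triple. An affine function $s$ that vanishes on $F_f$, $F_g$ and $F_{fgk}$ is constant on $F_k$.
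\end{claim}
\begin{cproof}
Let $x$ be a vertex of $F_k$, and let $N_0:=N(x)\setminus J$, which is the exchange network of $F_k$ at $x$. By Lemma~\ref{network}, it suffices to show that $s$ is constant along the vector $d$ of any cycle of $N_0$. Let $K$ be the strong component of $N_0$ containing the cycle.

Among $f,g,k$, consider the arcs whose head reaches $K$ in $N_0$, and the arcs whose tail is reachable from $K$ in $N_0$. These two sets are disjoint by Claim~\ref{c:arrows}, so one of them has at most one element. Choose two arcs $e,e'\in\{f,g,k\}$ outside that set. No closed walk in $N_0+e+e'$ through $K$ uses $e$ or $e'$. Thus $K$ is a strong component of $N_0+e+e'$, and neither $e$ nor $e'$ has both ends in $K$.

Now $N_0+e+e'$ is the exchange network at $x$ of the face $F^*$ on which the arcs of $J\setminus\{e,e'\}$ keep their values from $x$. This face contains $F_S$ for $S:=\{k\}\triangle\{e,e'\}$, and $S$ is one of $\{f\},\{g\},\{f,g,k\}$. Take a point of $F_S$, and replace its coordinates inside $K$ by those of $x$, or by those of $x+\varepsilon d$. By Lemma~\ref{splitting} applied to $F^*$, both resulting points lie in $F_S$. They differ by $\varepsilon d$, and $s$ vanishes at both.
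\end{cproof}

Let $K_1,\dots,K_n$ be the components of $G$ that contain an arc of $J$. Let $J_i$ be the set of arcs of $J$ in $K_i$, and put $\ell_i:=y(J_i)$.

\begin{claim}\label{c:active}
Every component $C$ of $G\setminus J$ incident with an arc of $J$ contains an active node.
\end{claim}
\begin{cproof}
Otherwise $\rho(C)$ is constant on $F$. The free arcs of $\delta(C)$ form a nonempty set $J'\subseteq J$, and $C$ lies on one side of $U$. Hence $y(J')$ is constant on $F$. As all singletons are in $\zS$, this forces $J'=J$. But $y(J)$ is not constant.
\end{cproof}

Consequently, for each $e\in J$ there is a path $\pi_e$ in $G$, from an active node in $U$ to an active node outside $U$, whose only arc in $J$ is $e$. The vector $d_{\pi_e}\in\Lambda(F)$ raises $y_e$ by $1$ and leaves the rest of $y$ unchanged.

\subsection{Constructing the other cuts}

For $f\in J$, let $H_f$ be the graph on $J\setminus f$ in which distinct $g,k$ are adjacent when $\{f,g,k\}\in\zS$.

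\begin{claim}\label{c:cut}
The graph $H_f$ has an edge. Let $T$ be a maximal stable set of $H_f$, and let $\sigma(e):=-1$ for $e\in T\cup\{f\}$ and $\sigma(e):=1$ for the other $e\in J$. Then there is a set $W$ with
$$\textstyle\rho(W)=2+\sum_{e\in J}\sigma(e)y_e\quad\text{on }F.$$
Moreover, $\sigma$ takes a constant value $\sigma_i$ on each $J_i$. The active nodes of $K_i$ that lie in $W$ are those inside $U$ if $\sigma_i=1$, and those outside $U$ if $\sigma_i=-1$.
\end{claim}
\begin{cproof}
Let $x$ be a vertex of $F_f$. Since $R\ne F$, some cycle of $N(x)$ raises $y(J)$. By Claim~\ref{c:arrows}, it has at least two arcs in $J\setminus f$. Two of them are consecutive among its arcs in $J$, and these are adjacent in $H_f$.

Put $T':=J\setminus(T\cup\{f\})\ne\emptyset$ and $\psi:=1-y_f-y(T)+y(T')$. A unit of flow on an arc of $T$ lowers $\psi$ by $1$, and a unit on an arc of $T'\cup\{f\}$ raises it by $1$. By Claim~\ref{c:arrows}, on any cycle of $N(x)$, the next arc of $J$ after an arc of $T$ lies in $T'\cup\{f\}$. As $\psi(x)=0$, it follows that $\psi\ge0$ on $F$. Also, $\psi=2$ on $F_k$ for $k\in T'$. Hence $\psi=0$ defines a proper face of $F$. Choose a function $s$ of the form $x_a$, $1-x_a$ or $\rho(W)-1$ that vanishes on this face but not on all of $F$.

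Then $s$ vanishes on $F_f$, on $F_g$ for $g\in T$, and on $F_{fgk}$ for adjacent $g\in T$, $k\in T'$. By maximality, each $k\in T'$ has a neighbour in $T$, so $s$ is constant on $F_k$ by Claim~\ref{c:fibres}. Thus $s$ is constant on $F_e$ for every $e\in J$, and so it agrees on $R$ with a linear function of $y$. Since $R$ is the facet $y(J)=1$, the function $s$ is affine in $y$ on all of $F$, say
$$\textstyle s=\alpha(1-y_f)+\sum_{e\ne f}\alpha_ey_e.$$
Evaluating on $F_g$ and on $F_{fgk}$ gives $\alpha_g=-\alpha$ for $g\in T$ and $\alpha_k=\alpha$ for $k\in T'$. Hence $s=\alpha\psi$ with $\alpha>0$.

The integral vector $d_{\pi_e}$ changes $s$ by $\alpha\sigma(e)$, so $\alpha$ is an integer. Then $s=2\alpha\ge2$ on $F_k$ for $k\in T'$, so $s$ has the form $\rho(W)-1$. By \eqref{eq:path}, $\alpha=1$, and $\sigma(e)=\1_W(a)-\1_W(b)$ for the ends $a\in U$ and $b\notin U$ of $\pi_e$. These ends may be any active nodes in the two components of $G\setminus J$ joined by $e$. So two arcs of $J$ incident with a common component of $G\setminus J$ have the same sign, and the remaining assertions follow.
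\end{cproof}

For a component $K$ of $G$, let $\rho^K(W)$ be the contribution of the free arcs in $K$ to $\rho(W)$. At each point of $F$, it is a nonnegative submodular function of $W$. We identify components with their node sets when convenient.

\begin{claim}\label{c:pairs}
We have $n\ge3$. For distinct $i,j,m$, some vertex of $F$ has $\ell_i=\ell_j=\ell_m=1$ and all other $\ell$'s equal to $0$. For distinct $i,j$, there is a set $W_{ij}$ as in Claim~\ref{c:cut}, entered by no fixed arc, such that on $F$,
$$\rho^K(W_{ij})=\begin{cases}1-\ell_m&\text{if }K=K_m,\ m\in\{i,j\},\\ \ell_m&\text{if }K=K_m,\ m\notin\{i,j\},\\ 0&\text{for every other component }K.\end{cases}$$
\end{claim}
\begin{cproof}
Let $\{f,g,k\}\in\zS$ be a triple; one exists by Claim~\ref{c:cut}. Taking $T\ni g$ gives $\sigma(g)\ne\sigma(k)$, so $g$ and $k$ lie in different components. By symmetry, every triple in $\zS$ meets three different components. In particular $n\ge3$.

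Given $i\ne j$, apply Claim~\ref{c:cut} with $f\in J_i$ and with $T$ containing an arc of $J_j$, and let $W_{ij}:=W$. By \eqref{eq:basic}, $\aff(F)$ is a product over the components of $G$. Since $\rho(W)=2+\sum_m\sigma_m\ell_m$, each function $\rho^{K_m}(W)-\sigma_m\ell_m$ is a constant $c_m$, and $\rho^K(W)$ is constant for every other $K$. These constants, together with the number of fixed arcs entering $W$, sum to $2$.

Each $\ell_m$ takes both values $0$ and $1$ on $R$. So $c_m\ge1$ if $\sigma_m=-1$, and all the other terms are nonnegative. As $\sigma_i=\sigma_j=-1$, we get $c_i=c_j=1$, all other terms are $0$, and $\sigma_m=1$ for $m\ne i,j$. Finally, an arc $k\in J_m$ with $m\ne i,j$ has a neighbour $g\in T\subseteq J_i\cup J_j$. The triple $\{f,g,k\}$ meets three components, so $g\in J_j$.
\end{cproof}

Put $W_0:=U$, $W_1:=W_{23}$, $W_2:=W_{13}$ and $W_3:=W_{12}$. Their contributions are as follows.
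$$\begin{array}{c|cccc}
&K_1&K_2&K_3&K_m\ (m\ge4)\\\hline
W_0&\ell_1&\ell_2&\ell_3&\ell_m\\
W_1&\ell_1&1-\ell_2&1-\ell_3&\ell_m\\
W_2&1-\ell_1&\ell_2&1-\ell_3&\ell_m\\
W_3&1-\ell_1&1-\ell_2&\ell_3&\ell_m
\end{array}$$
Two of these sets \emph{agree} on $K_m$ if their entries in its column are equal. In that case they contain the same active nodes of $K_m$, and otherwise they contain complementary sets of its active nodes. Any two agree on exactly one of $K_1,K_2,K_3$. Every component of $G$ other than $K_1,\dots,K_n$ lies inside or outside each $W_i$, because a free arc in $\delta(W_i)$ enters $W_i$ at some vertex.

\subsection{There are exactly three components}

\begin{claim}\label{c:cover}
If $W_i$ and $W_j$ disagree on $K_m$ and have a common node in $K_m$, then $K_m\subseteq W_i\cup W_j$.
\end{claim}
\begin{cproof}
The intersection $W_i\cap W_j$ contains no active node of $K_m$, and the union contains all of them. By \eqref{eq:basic}, both $\rho^{K_m}(W_i\cap W_j)$ and $\rho^{K_m}(W_i\cup W_j)$ are constant on $F$. By submodularity, their sum is at most $\ell_m+(1-\ell_m)=1$. A free arc of the connected graph $K_m$ crosses the intersection, and enters it at some vertex, so the first constant is at least $1$. Hence the second is $0$, and no free arc of $K_m$ crosses the union.
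\end{cproof}

\begin{claim}\label{c:three}
$n=3$.
\end{claim}
\begin{cproof}
Suppose $n\ge4$. The four sets all contain one active node of $K_4$ and all miss another. So each of their intersections and unions is a nonempty proper subset of $V$, and is entered by an arc at every vertex of $F$. That arc also enters one of the sets involved. We use only vertices with $\ell_m=0$ for $m\ge4$, where the arc must belong to $K_1$, $K_2$ or $K_3$.

Take two of the sets. At a suitable such vertex, they both have contribution $0$ from the component among $K_1,K_2,K_3$ on which they agree. So they have a common node in one of the other two components, and they fail to cover one of those two. By Claim~\ref{c:cover}, we obtain the following.
\begin{quote}
$(\ast)$ Of the two components on which they disagree, the two sets intersect in and cover one, while they are disjoint in and fail to cover the other.
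\end{quote}
Likewise, all four sets have a common node in one of $K_1,K_2,K_3$, and all four miss a node in one of them. These components differ by Claim~\ref{c:cover}. By symmetry, say the first is $K_1$ and the second is $K_2$.

The pairs $W_0,W_2$ and $W_1,W_3$ disagree on $K_1$ and $K_3$, so by $(\ast)$ each pair is disjoint in $K_3$. The pairs $W_0,W_1$ and $W_2,W_3$ disagree on $K_2$ and $K_3$, so each pair intersects in and covers $K_3$. Take $v\in K_3\cap W_0\cap W_1$. Then $v\notin W_2$ and $v\notin W_3$, although $W_2\cup W_3$ covers $K_3$. This is a contradiction.
\end{cproof}

\subsection{The four sets form a quartet}

With $t_i:=\rho(W_i)-1$, we now have on $\aff(F)$
$$t_0=\ell_1+\ell_2+\ell_3-1,\qquad t_i=1+2\ell_i-\ell_1-\ell_2-\ell_3\quad(i=1,2,3).$$
This gives (Q3). By Claim~\ref{c:pairs}, $\ell_i\le1$ on $F$. As $\zS$ has no set of size $0$ or $2$, the values of $(\ell_1,\ell_2,\ell_3)$ at the vertices are exactly the four $0,1$ vectors with odd sum. This gives (Q1). For (Q4), suppose three of the sets contain $a$ but not $b$. Then the component of $a,b$ is some $K_m$, and two of the three sets disagree on it, contrary to Claim~\ref{c:cover}.

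It remains to check (Q2). Let $R_i$ be the face $t_i=0$ of $F$, and let $Y_i\neq\emptyset$ be the set of vertices with $t_i=2$.

\begin{claim}\label{c:saturated}
If $z,z'\in Y_i$, then $z-z'\in L(R_i)$.
\end{claim}
\begin{cproof}
For $j\ne i$, let $\{k,l\}:=\{0,1,2,3\}\setminus\{i,j\}$, and let $F^j$ be the face $t_k=t_l=0$. Its vertex set is $Y_i\cup Y_j$. Let $X$ be the set of active nodes in $W_k\triangle W_l$. Every component of $G$ has all or none of its active nodes in $X$. Let $E_j$ be the set of free arcs in the components with none.

The face $F^j$ is represented by a base polytope on which $p(W_k)$, $p(W_l)$, and $p_v$ for each tight node $v$, are constant. By (B3), this base polytope is a product over $X$, the set of remaining active nodes, and the individual tight nodes. Therefore $F^j$ is the product of its projections onto $E_j$ and $A\setminus E_j$.

Exactly one of $K_1,K_2,K_3$ has its arcs in $E_j$, whereas $Y_i$ and $Y_j$ differ in two of $\ell_1,\ell_2,\ell_3$. So replacing the $E_j$-coordinates of a vertex of $F^j$ by those of another vertex of $F^j$ preserves membership in $Y_i$, and in $Y_j$. Let $z''\in Y_i$ arise from $z$ by taking the $E_j$-coordinates of $z'$. Insert the $E_j$-coordinates of $z$, and then those of $z'$, into a fixed vertex of $Y_j$. This gives two vertices of $Y_j\subseteq R_i$ with difference $z-z''$. Hence $z-z''\in L(R_i)$.

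Finally, the three sets $E_j$ cover all free arcs. Indeed, on each of $K_1,K_2,K_3$, two of the three sets other than $W_i$ agree. Any other component lies inside two of them or outside two of them. So three successive replacements turn $z$ into $z'$.
\end{cproof}

By Claim~\ref{c:saturated}, $L(F)=L(R_i)\oplus\Z(z-x)$ for any $z\in Y_i$ and any vertex $x$ of $R_i$. In particular, $R_i$ is a facet. The function $t_0$ is odd at $x+d_{\pi_e}$, and hence so is $t_i$. Therefore $t_i$ is the height over $R_i$. As $z$ has height $2$, we get $\ind(F)=2\ind(R_i)$. Thus $W_0,\dots,W_3$ is a quartet with $R_0=R$, and $K_1,K_2,K_3$ are nontrivial components of $G(F)$. This proves Lemma~\ref{quartet}.\qed

\section{Proof of Theorem~\ref{affine}}\label{sec:affine}

If $x$ is a vertex of a facet $R$ of $F$, and $z$ is a vertex of height $1$, then $\Lambda(F)=\Lambda(R)\oplus\Z(z-x)$. This has the following consequence.

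\begin{RE}\label{unit}
If $R$ is a unit facet of $F$, then $\ind(F)\le\ind(R)$. If moreover $\ind(R)=1$, then adding a vertex of height $1$ to a vertex basis of $R$ gives a vertex basis of $F$.
\end{RE}

\begin{proof}[Proof of Lemma~\ref{exchange}]
Let $h:=h_{F'}$, and let $W_i,t_i,R_i$ describe a quartet of $F'$. Each $t_i$ is nonnegative on all of $F$. It suffices to find a facet $F''$ of $F$ that contains some $R_i$ and a vertex $z$ with $h(z)=1$. For then $R_i$ is a unit facet of $F''$, with height $h$, and so $\ind(F'')\le\ind(R_i)=\frac12\ind(F')$.

Suppose first that some arc is free in $F$ but fixed in $F'$. By Remark~\ref{coordinate}, all vertices outside $F'$ have $h=1$. So we may take the other facet of $F$ containing $R_0$.

Otherwise $G(F')=G(F)$, and $F'$ is defined by $\rho(U)=1$ for some $U$. Since $F$ is basic and $\rho(U)$ is not constant on it, there is a path $\pi$ in $G(F)$ from an active node $a\in U$ to an active node $b\notin U$. By \eqref{eq:path}, $h=\rho(U)-1$, and $d_\pi$ raises $h$ by $1$. Let $z$ be a vertex with $h(z)=1$. Then $x:=z-d_\pi$ is an integral point of $\aff(F')$, and
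$$t_i(z)=t_i(x)+\epsilon_i,\qquad\text{where }\epsilon_i:=\1_{W_i}(a)-\1_{W_i}(b).$$
By (Q1), $\sum_it_i(x)=2$, and by (Q4), at most two $\epsilon_i$ equal $1$. Suppose $t_i(z)\ge1$ for all $i$. Then every $t_i(z)$ equals $1$, and $\epsilon$ is a permutation of $(1,1,0,0)$. So two of the $t_i(x)$ are $0$ and two are $1$, contrary to (Q3). Hence $t_i(z)=0$ for some $i$. The face $t_i=0$ of $F$ is proper, and it contains $R_i$ and $z$. It is the required facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
Part (2) follows from the Quartet Lemma, (Q1) and (Q2). For part (1), we prove by induction on $|V|+\dim(F)$ that $F$ has a vertex basis, and that $\ind(F)=1$ if $F$ has no quartet. This is clear when $F$ is a point.

\paragraph{Faces with a quartet.} Let $R$ be a facet of a quartet, $x$ a vertex of $R$, and $z$ a vertex of height $2$. The lattice $L(R)\oplus\Z(z-x)\subseteq L(F)$ has index $2\ind(R)=\ind(F)$ in $\Lambda(F)$. Hence
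\begin{equation}\label{eq:sum}
L(F)=L(R)\oplus\Z(z-x),
\end{equation}
and adding $z$ to a vertex basis of $R$ gives a vertex basis of $F$.

\paragraph{Non-basic faces without a quartet.} Take the $Z$-contractions for a tight set $Z$ with $1<|Z|<|V|-1$. They have no quartets, by Lemma~\ref{lifting}. By induction they have vertex bases and index $1$, and the Composition Lemma gives the same for $F$.

\paragraph{Basic faces without a quartet.} By the Quartet Lemma, every facet is unit. Choose a facet $F'$ with $\ind(F')$ minimum. By the Facet Exchange Lemma, $F'$ has no quartet. By induction, $F'$ has a vertex basis and index $1$. Remark~\ref{unit} completes the induction step, and proves (1).

\paragraph{The description of $L(F)$.} In (3), the inclusion $\subseteq$ is clear. We prove the reverse inclusion by induction on $\dim(F)$. If $F$ has no even facet, then it has no quartet, and $L(F)=\Lambda(F)$ as just shown. Otherwise, let $R$ be an even facet, with height $h$. It is a facet of a quartet, so \eqref{eq:sum} holds.

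We claim that the height over any even facet $R'$ of $R$ extends to the height over an even facet of $F$. Extend it first to an affine function $h'$ on $\aff(F)$ that is integral at integral points. Then $(h,h')$ maps $\aff(F)\cap\Z^A$ onto $\Z^2$. By \eqref{eq:sum}, $h'$ has constant parity on the vertices with $h=2$. Let $m$ be its minimum on these vertices, and put $s:=h'-\frac m2h$. At every vertex of $F$, the value of $s$ is a nonnegative even integer. The face $s=0$ is proper and contains $R'$ and a vertex outside $R$, so it is a facet. If $m$ were odd, the height over this facet would be $2s$, which is divisible by $4$ at all vertices, contrary to (2). So $m$ is even, $s$ is the height, and the facet is even by (2). This proves the claim.

Now let $d$ belong to the right-hand side of (3). Subtracting an integer multiple of $z-x$, we may assume that $d\in\Lambda(R)$. By the claim and the induction hypothesis, $d\in L(R)\subseteq L(F)$.
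\end{proof}

\section{Proofs of Theorem~\ref{main} and the application}\label{sec:apps}

\subsection{From differences to linear lattices}

\begin{proof}[Proof of Theorem~\ref{main}]
By the GCD condition, an integer combination of the tight constraints reads $u^\top x=1$ for some $u\in\Z^A$. Let $B$ be a vertex basis of $F$, and let $x^0\in B$. As $\0\notin\aff(F)$, the set $B$ is linearly independent, and
$$\lat(B)=\Z x^0\oplus L(F)=\lat(F\cap\{0,1\}^A).$$
This proves (1). For $x\in\lin(F)\cap\Z^A$ we have $x-(u^\top x)x^0\in\Lambda(F)$, so $\lin(F)\cap\Z^A=\Z x^0\oplus\Lambda(F)$. Theorem~\ref{affine}(3) gives $2\Lambda(F)\subseteq L(F)$, which proves (2). Under the hypothesis of (3), Theorem~\ref{affine}(2) shows that $F$ has no even facet, so $L(F)=\Lambda(F)$.
\end{proof}

\subsection{Sparse dyadic packings of weighted dijoins}

\begin{proof}[Proof of Theorem~\ref{dijoins}]
Add a parallel copy of every arc. The resulting digraph $D'$ has a $2$-edge-connected underlying graph. Consider the face of $\scr(D')$ on which all copies have value $0$. The constraint for a set with an entering arc holds automatically there, so this face is
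$$\{x\in[0,1]^A:x(C)\ge1\text{ for every dicut }C\}.$$
It contains $w/\tau$. Let $F$ be the smallest face containing $w/\tau$. The free arcs of $F$ are those with $0<w_a<\tau$. The vertices of $F$ are dijoins of the kind in the statement. A minimum weight dicut gives a tight constraint with right-hand side $1$. Hence Theorem~\ref{main} applies, $r:=\dim(F)\le|A|-1$, and the coefficients of any expression of $w$ by vertices of $F$ sum to $\tau$. Let $B$ be the basis from Theorem~\ref{main}. Then $w$ is a half-integral combination of $B$, which proves (1).

For (2) we round as in~\cite{ACLS}. The point $w/\tau$ lies in the relative interior of $F$. So it is the barycentre of $B$, or a convex combination of that barycentre, with positive weight, and a point of a proper face of $F$. By Carath\'eodory's theorem, $w$ is a strictly positive combination of a set $B'\supseteq B$ of at most $(r+1)+r\le2|A|-1$ vertices. Replace the coefficients on $B'\setminus B$ by nearby positive dyadic numbers, and solve for the coefficients on $B$. These stay positive by continuity. They are dyadic, because $2w$ and all vertices of $F$ lie in $\lat(B)$.

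Under the last hypothesis of the theorem, $w\in\lat(B)$ by Theorem~\ref{main}(3). The same rounding then works for every prime.
\end{proof}

\subsection{Two examples and a question}\label{subsec:example}

Schrijver's digraph~\cite{Sch80} yields a face $F$ with four vertices that satisfies the GCD condition, and for which $\lat(F\cap\{0,1\}^A)\ne\lin(F)\cap\Z^A$; see (\cite{ACLS}, \S6.7). Its free arcs form three disjoint paths. So the factor $2$ in Theorem~\ref{main}(2) is necessary, and part (3) fails for three components. Theorem~\ref{affine} shows that every face with $\ind(F)>1$ has a quartet, and so projects onto the same tetrahedron.

That tetrahedron also arises from matroid intersection. The spanning trees of the complete graph on four nodes that meet each perfect matching once are the four stars, and their convex hull has index $2$. Our construction of a basis relies on the Quartet Lemma, which uses the special form of the cut constraints. We therefore leave the following open.

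\begin{QU}
Does every submodular flow polytope $Q$ contain an affinely independent set of integral points whose differences generate $L(Q)$?
\end{QU}

\end{document}
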